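\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Convex bodies cast the smallest shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any bounded Borel set of positive volume in $\RR^3$ can be replaced by a centrally symmetric convex body of the same volume without increasing any of its shadows, on planes or on lines.
In $\RR^n$ we prove the same for shadows on hyperplanes.
As an application, sets of least perimeter and given volume inside a centrally symmetric convex body in $\RR^3$ are convex.
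\end{abstract}

\section{Introduction}

We write $|E|$ for the volume of a set $E$ in its ambient Euclidean space, and $\mathcal H^k$ for the $k$-dimensional Hausdorff measure.
For a $k$-dimensional subspace $F\subset\RR^n$, let $\pi_F$ be the orthogonal projection onto $F$.
The size of the \emph{shadow} of a Borel set $E$ on $F$ is
\[\sh_FE=\mathcal H^k(\pi_FE).\]

\begin{theorem}\label{thm:3D}
Let $E\subset\RR^3$ be a bounded Borel set of positive volume.
Then there is a centrally symmetric convex body $C$ such that
\[|C|=|E|\quad\text{and}\quad \sh_FC\le \sh_FE\]
for every plane and every line $F$.
\end{theorem}

Recall that a \emph{zonotope} is a finite Minkowski sum of segments, and a \emph{zonoid} is a limit of zonotopes.

\begin{theorem}\label{thm:hyperplanes}
Let $E\subset\RR^n$, $n\ge2$, be a bounded Borel set of positive volume.
Then there is a zonoid $C$ such that
\[|C|=|E|\quad\text{and}\quad \sh_FC\le \sh_FE\]
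for every hyperplane $F$.
\end{theorem}

In both theorems, one body serves all directions at once.
Therefore any lower bound for these shadows in terms of volume that holds for symmetric convex bodies holds for all Borel sets, no matter how the directions are weighted or combined.

Roman Karasev, Anton Petrunin, and Alexander Plakhov \cite{KPP} proved that the \emph{average} hyperplane shadow of a set is at least that of a ball with the same volume.
This inequality follows from Theorem~\ref{thm:hyperplanes} and the classical isoperimetric inequality.
In the same way, Petty's projection inequality passes to shadows of Borel sets; its extension by Gaoyong Zhang \cite{zhang} counts shadows with multiplicity.
For the convex theory and a discussion of nonconvex sets, see the paper of Emanuel Milman and Amir Yehudayoff \cite{MY}.

If only shadows on lines are considered, then the existence of $C$ follows from the Rogers--Brascamp--Lieb--Luttinger inequality \cite{rogers,BLL}.
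As far as we know, Theorem~\ref{thm:3D} is new even for convex $E$:
Minkowski symmetrization takes care of lines and Blaschke symmetrization takes care of planes, but they produce different bodies.
Zonoids do not suffice in Theorem~\ref{thm:3D}, since for a symmetric convex $E$ the body $C$ has to be a translate of $E$.

\medskip

Control of both kinds of shadows lets us keep the new body inside a given container.
Below, the perimeter of a set includes the part of its boundary that lies on the wall of the container.

\begin{corollary}\label{cor:container}
Let $P\subset\RR^3$ be a centrally symmetric convex body and $0<V\le|P|$.
Then every set of least perimeter among the subsets of $P$ of volume $V$ is convex, up to a null set.
\end{corollary}

The question of whether such minimizers are convex goes back to Edward Stredulinsky and William Ziemer \cite{SZ}.
They answered it in the plane, and also when a largest inscribed ball touches $\partial P$ along an equator.
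C\'esar Rosales \cite{rosales} treated rotationally symmetric containers.
Fran\c cois Alter, Vicent Caselles, and Antonin Chambolle \cite{ACC,AC} proved convexity when $V$ is at least the volume of the Cheeger set of $P$.
The volumes between that of the inscribed ball and that of the Cheeger set remained; we know of no earlier proof for this range even if $P$ is a cube.

\medskip

In \cite{KPP} the mean shadow appears as the resistance of a body that moves through a rarefied medium in a uniformly random direction, with inelastic collisions.
The next corollary gives the best shape for an arbitrary distribution $\mu$ of directions.
Let $Z_\mu$ be the zonoid with support function $x\mapsto\frac12\int|\langle x,u\rangle|\,d\mu(u)$.

\begin{corollary}\label{cor:wulff}
For any finite Borel measure $\mu$ on $\mathbb S^{n-1}$ and any Borel set $E\subset\RR^n$ of finite volume,
\[\int \sh_{u^\perp}E\;d\mu(u)\ge n\cdot|E|^{\frac{n-1}n}\cdot|Z_\mu|^{\frac1n}.\]
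Equality holds for $E=Z_\mu$.
\end{corollary}

The integral may be read as a lower integral, so measurability plays no role.

There is also a sharp inequality for shadows of every dimension.
Let $Z=\sum_{j=1}^N[0,v_j]$ be a zonotope of positive volume in $\RR^n$.
Choose an $n$-element set of indices $T$ with probability $|\det(v_j)_{j\in T}|/|Z|$; these numbers add up to $1$.
Then choose $n-k$ elements of $T$ uniformly, and let $F$ be the orthogonal complement of the corresponding vectors.

\begin{corollary}\label{cor:LW}
For $1\le k\le n-1$ and any Borel set $E\subset\RR^n$ of finite positive volume,
\[\frac1k\cdot\mathbb E\log\frac{\sh_FE}{\sh_FZ}\ge\frac1n\cdot\log\frac{|E|}{|Z|}.\]
\end{corollary}

Equality holds for $E=Z$.
When $Z$ is a cube, this is the Loomis--Whitney inequality \cite{LW}.
Its extension by Keith Ball \cite{ball} also allows nonorthogonal directions, but with the constant attained by the cube; here each zonotope is extremal for its own inequality.

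\medskip

We expect that Theorem~\ref{thm:3D} holds in $\RR^n$ for subspaces of all dimensions, but we do not prove it.
Likewise, our proof of Corollary~\ref{cor:container} covers neither asymmetric containers nor dimensions $n\ge4$.

\paragraph{About the proof.}
The argument in \cite{KPP} chops a set near one point of its convex hull.
Instead, we \emph{erode} the set along a vector $v$: on each line parallel to $v$, we remove its top part of measure $\|v\|$.
The lost volume is bounded by the shadow along $v$, and every other shadow is eroded at least as much as the set itself.
Thus erosion is a substitute for the inner parallel bodies of convex geometry, with shadows in place of surface area.
Repeated erosion and induction on dimension give Theorem~\ref{thm:hyperplanes}.

In $\RR^3$ we have to compare volume, areas, and lengths, which scale with degrees $3$, $2$, and $1$.
Erosion by a zonotope removes the term of degree $2$, much as a shift of the variable does for a cubic equation.
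What remains involves only volume and shadows on lines, and it is handled by rearrangement.
Finally, Brouwer's theorem selects the weights for which the extremal convex body fits under all the given shadows.

\paragraph{Structure of the paper.}
Section~\ref{sec:borel} reduces both theorems to compact sets and finitely many directions.
Erosion is introduced in Section~\ref{sec:erosion}.
Section~\ref{sec:hyperplanes} treats hyperplanes, and Section~\ref{sec:k} proves Corollary~\ref{cor:LW}.
Section~\ref{sec:3D} completes the proof of Theorem~\ref{thm:3D}; it does not depend on the two sections before it.
The last section proves Corollary~\ref{cor:container}.
Standard facts on convex bodies and mixed volumes can be found in \cite{schneider}.

\section{Borel sets}\label{sec:borel}

The following statement will be proved in Sections~\ref{sec:hyperplanes} and~\ref{sec:3D}.

\begin{proposition}\label{prop:finite}
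Let $K\subset\RR^n$, $n\ge 2$, be a compact set of positive volume and let $\mathcal F$ be a finite family of subspaces.
\begin{enumerate}[(a)]
\item If $\mathcal F$ consists of hyperplanes, then there is a zonotope $C$ with $|C|\ge|K|$ and $\sh_FC\le\sh_FK$ for all $F\in\mathcal F$.
\item If $n=3$ and $\mathcal F$ consists of planes and lines, then for any $\delta>0$ there is a centrally symmetric polytope $C$ with $|C|\ge(1-\delta)\cdot|K|$ and $\sh_FC\le\sh_FK$ for all $F\in\mathcal F$.
\end{enumerate}
\end{proposition}

We deduce the theorems in a slightly stronger form, with $\sh_FE$ replaced by the \emph{essential shadow}
\[\sh^\circ_FE=\mathcal H^k\{\,y\in F : \mathcal H^{n-k}(E\cap\pi_F^{-1}y)>0\,\},\qquad k=\dim F.\]

\begin{proof}[Proof of Theorems~\ref{thm:3D} and~\ref{thm:hyperplanes} modulo \ref{prop:finite}]
First note that convex bodies $C$ with volume bounded away from $0$ and $\infty$, and with bounded shadows on the coordinate hyperplanes, have bounded diameter.
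Indeed, by Cauchy's projection formula all hyperplane shadows of $C$ are bounded by a constant $A$.
If $C$ has a chord of length $D$ in the direction $u$, then
\[D\cdot\sh_{u^\perp}C\le n\cdot|C|\quad\text{and}\quad|C|^{n-1}\le A^{n-1}\cdot\sh_{u^\perp}C;\]
the second inequality is the Loomis--Whitney inequality in an orthonormal basis containing $u$.
Together they bound $D$.

Let $\mathcal F$ be a finite family of subspaces allowed in the theorem, and assume it contains the coordinate hyperplanes.
Denote by $\mathcal C(\mathcal F)$ the set of origin-symmetric convex bodies $C$ (zonoids, in the case of Theorem~\ref{thm:hyperplanes}) such that $|C|=|E|$ and $\sh_FC\le\sh^\circ_FE$ for all $F\in\mathcal F$.
By the Blaschke selection theorem, $\mathcal C(\mathcal F)$ is compact.

Let us show that it is nonempty.
For each $F\in\mathcal F$, remove from $E$ all fibers of $\pi_F$ that meet $E$ in a null set of the fiber.
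By Fubini's theorem, the remaining Borel set $E'$ has the same volume, and $\sh_FE'\le\sh^\circ_FE$ for $F\in\mathcal F$.
Choose compact sets $K_m\subset E'$ with $|K_m|\to|E|$ and apply Proposition~\ref{prop:finite} to them, with $\delta=\frac1m$.
Center the resulting bodies at the origin, and shrink those whose volume exceeds $|E|$ to volume $|E|$.
A subsequence converges to an element of $\mathcal C(\mathcal F)$.

Since $\mathcal C(\mathcal F)\cap\mathcal C(\mathcal F')=\mathcal C(\mathcal F\cup\mathcal F')$, all these compact sets have a common element.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wulff}]
For a convex body $C$, the left-hand side is the mixed volume $n\cdot V(C,\dots,C,Z_\mu)$.
So for convex bodies the statement is Minkowski's inequality.
Theorem~\ref{thm:hyperplanes} extends it to bounded Borel sets, and exhaustion extends it to all the others.
\end{proof}

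\section{Erosion}\label{sec:erosion}

For a compact set $K\subset\RR^n$ and a vector $v\neq0$, put
\[a_K(v)=\|v\|\cdot\sh_{v^\perp}K,\]
and let $a_K(0)=0$.
If $n=1$, this means that $a_K(v)=\|v\|$ for nonempty $K$, and $a_\varnothing=0$.
Define the \emph{erosion} of $K$ along $v$ by
\[K\ominus v=\bigl\{\,x\in K:\ \mathcal H^1\{s\ge0: x+s\cdot v\in K\}\ge1\,\bigr\}.\]
In particular, $K\ominus0=K$.
For convex $K$ we get $K\ominus v=K\cap(K-v)$, but in general the two sets differ.

\begin{lemma}\label{lem:erosion}
The set $K\ominus v$ is compact, and the following holds.
\begin{enumerate}[(i)]
\item $a_{K\ominus v}(v)\le|K|-|K\ominus v|\le a_K(v)$.
\item $\pi(K\ominus v)\subset(\pi K)\ominus(\pi v)$ for any linear map $\pi$.
\item If $K'\subset K$ is compact and $t'\ge t\ge0$, then $K'\ominus t'v\subset K\ominus tv$ and
\[|K\ominus tv|-|K'\ominus t'v|\le|K|-|K'|+(t'-t)\cdot a_K(v).\]
\end{enumerate}
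\end{lemma}

\begin{proof}
We can assume that $v\ne0$.
The function
\[m(x)=\mathcal H^1\{s\ge0:x+s\cdot v\in K\}\]
is upper semicontinuous by Fatou's lemma, and $K\ominus tv=\{x\in K:m(x)\ge t\}$ for $t\ge0$.
This gives compactness and the inclusion in (iii).
If $x+s\cdot v\in K$, then $\pi x+s\cdot\pi v\in\pi K$; this gives (ii).

Parametrize a line by $s\mapsto y+s\cdot v$, and let $\tau$ be the measure of those $s$ for which the point is in $K$.
Along the line, $m$ is continuous and decreases from $\tau$ to $0$.
Therefore, for $t>0$, the part of $K\ominus tv$ on this line has parameter measure $(\tau-t)_+$, and it is empty if $\tau<t$.
So erosion along $v$ removes measure at most $1$ from each line that meets $K$, and exactly $1$ from each line that meets $K\ominus v$.
Integration over the lines proves (i).

Finally, if $\tau'$ is the corresponding measure for $K'$, then
\[(\tau-t)_+-(\tau'-t')_+\le(\tau-\tau')+(t'-t).\]
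Integration over the lines that meet $K$ proves the inequality in (iii).
\end{proof}

A zonotope $Z=\sum_{j=1}^N[0,v_j]$ will always come with an ordered list of generators; the zonotopes $tZ$ and $\pi Z$ are generated by $tv_j$ and $\pi v_j$.
Put
\[K\ominus Z=(\dots(K\ominus v_1)\ominus\dots)\ominus v_N,
\qquad
\Phi_Z(K)=\sum_{j}a_K(v_j).\]
Note that $\Phi_Z(K)$ is monotone in $K$.
Applying the lemma to the generators one by one, we get the following.

\begin{corollary}\label{cor:erosion}
For a compact set $K$ and a zonotope $Z$,
\begin{enumerate}[(i)]
\item $\Phi_Z(K\ominus Z)\le|K|-|K\ominus Z|\le\Phi_Z(K)$;
\item $\pi(K\ominus Z)\subset(\pi K)\ominus(\pi Z)$ for any linear map $\pi$;
\item the function $t\mapsto|K\ominus tZ|$ is continuous on $[0,\infty)$.
\end{enumerate}
\end{corollary}

We will also use the standard formulas
\begin{equation}\label{eq:zonotope}
|Z|=\sum_{\#T=n}|\det(v_j)_{j\in T}|,
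\qquad
a_Z(v)=\sum_{\#S=n-1}|\det(v,(v_j)_{j\in S})|.
\end{equation}
They imply that $\Phi_Z(Z)=n\cdot|Z|$.

\section{Shadows on hyperplanes}\label{sec:hyperplanes}

In the following two lemmas, $K\subset\RR^n$ is a compact set and $Z=\sum_j[0,v_j]$ is a zonotope, both of positive volume.

\begin{lemma}\label{lem:comparison}
Suppose $n\ge2$. If $a_K(v_j)\le a_Z(v_j)$ for each $j$, then $|K|\le|Z|$.
\end{lemma}

\begin{lemma}\label{lem:wulff}
$\Phi_Z(K)\ge n\cdot|K|^{\frac{n-1}n}\cdot|Z|^{\frac1n}$.
\end{lemma}

For convex $K$, Lemma~\ref{lem:comparison} is the answer of Clinton Petty \cite{petty} and Rolf Schneider \cite{schneider67} to Shephard's problem.
We prove the lemmas together, by induction on $n$.
For $n=1$, both sides in Lemma~\ref{lem:wulff} equal $|Z|$.

\begin{proof}[Lemma~\ref{lem:wulff} in $\RR^{n-1}$ implies Lemma~\ref{lem:comparison} in $\RR^n$]
Discard the zero generators.
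Fix $\eps>0$, and define $K_0=K$ and $K_{m+1}=K_m\ominus\eps Z$.

Fix $j$, let $\pi$ be the projection onto $v_j^\perp$, and define $r_m\ge0$ by
\[|\pi K_m|=r_m^{n-1}\cdot|\pi Z|.\]
The sequence $r_m$ is nonincreasing, and $r_0\le1$ by assumption.
By \ref{cor:erosion}(ii), the set $\pi K_{m+1}$ lies in $\pi K_m\ominus\eps\pi Z$.
So \ref{cor:erosion}(i), applied in $v_j^\perp$, gives
\[|\pi K_m|-|\pi K_{m+1}|\ge\eps\cdot\Phi_{\pi Z}(\pi K_{m+1}).\]
If $r_{m+1}>0$, then Lemma~\ref{lem:wulff} turns this into
\[r_m^{n-1}-r_{m+1}^{n-1}\ge\eps\cdot(n-1)\cdot r_{m+1}^{n-2}.\]
Since the function $x\mapsto x^{n/(n-1)}$ is convex, it follows that
\[r_m^n-r_{m+1}^n\ge\tfrac n{n-1}\cdot r_{m+1}\cdot(r_m^{n-1}-r_{m+1}^{n-1})\ge\eps\cdot n\cdot r_{m+1}^{n-1}.\]
The resulting inequality also holds if $r_{m+1}=0$.
Summing it over $m$, we get $\eps\cdot n\cdot\sum_{m\ge1}r_m^{n-1}\le1$; that is,
\[\eps\cdot\sum_{m\ge1}a_{K_m}(v_j)\le\tfrac1n\cdot a_Z(v_j).\]

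In particular, $\sh_{v_j^\perp}K_m\to0$.
Since $|K_m|\le\diam K\cdot\sh_{v_j^\perp}K_m$, we have $|K_m|\to0$.
Now sum over $j$ and use the upper bound in \ref{cor:erosion}(i):
\[|K|=\sum_{m\ge0}(|K_m|-|K_{m+1}|)\le\eps\cdot\sum_{m\ge0}\Phi_Z(K_m)\le\eps\cdot\Phi_Z(K)+\tfrac1n\cdot\Phi_Z(Z).\]
The last term is $|Z|$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Lemma~\ref{lem:comparison} implies Proposition~\ref{prop:finite}(a) and Lemma~\ref{lem:wulff} in $\RR^n$]
Let $u_1,\dots,u_N$ be unit vectors that span $\RR^n$.
Since $|K|>0$, all numbers $a_K(u_j)$ are positive.
For $c_1,\dots,c_N\ge0$ put $Z_c=\sum_j[0,c_j\cdot u_j]$.
Maximize $|Z_c|$ on the simplex
\[\Phi_{Z_c}(K)=\sum_jc_j\cdot a_K(u_j)=1.\]
By \eqref{eq:zonotope}, we have $\partial|Z_c|/\partial c_j=a_{Z_c}(u_j)$.
So at a maximum point there is $\lambda>0$ such that $a_{Z_c}(u_j)\le\lambda\cdot a_K(u_j)$ for all $j$, with equality whenever $c_j>0$.

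Let $C=\lambda^{-1/(n-1)}\cdot Z_c$.
Then $a_C(u_j)\le a_K(u_j)$ for all $j$, and $a_C(v)=a_K(v)$ for each generator $v$ of $C$.
By Lemma~\ref{lem:comparison}, $|C|\ge|K|$.
If the $u_j$ include normals to all hyperplanes in $\mathcal F$, this proves \ref{prop:finite}(a).

Now let the $u_j$ be the directions of the nonzero generators of $Z$.
Note that $\Phi_C(K)=\Phi_C(C)=n\cdot|C|$.
The ratio $|Z_c|/\Phi_{Z_c}(K)^n$ does not change under scaling of $c$, so it is maximal at $C$.
Hence
\[\frac{|Z|}{\Phi_Z(K)^n}\le\frac{|C|}{(n\cdot|C|)^n}\le\frac1{n^n\cdot|K|^{n-1}}.\qedhere\]
\end{proof}

\section{\textit{k}-dimensional shadows}\label{sec:k}

\begin{proof}[Proof of Corollary~\ref{cor:LW}]
By inner regularity, we can assume that $E=K$ is compact.
Discard the zero generators of $Z$.

Suppose $k=n-1$.
By \eqref{eq:zonotope}, the probability that $j\in T$ is $p_j=a_Z(v_j)/|Z|$; so $F=v_j^\perp$ is chosen with probability $p_j/n$.
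Put
\[t_j=\frac{a_Z(v_j)}{a_K(v_j)}\quad\text{and}\quad Z'=\sum_j[0,t_j\cdot v_j].\]
Then $\Phi_{Z'}(K)=n\cdot|Z|$, and by Jensen's inequality
\[|Z'|=|Z|\cdot\mathbb E\prod_{j\in T}t_j\ge|Z|\cdot\prod_jt_j^{p_j}.\]
Lemma~\ref{lem:wulff} for $K$ and $Z'$ now gives $\prod_jt_j^{-p_j}\ge(|K|/|Z|)^{n-1}$, which is the required inequality.

For $k<n-1$ we use induction on $n$.
Choose the $n-k$ elements of $T$ one at a time.
Let $j$ be the first one, and let $\pi$ be the projection onto $v_j^\perp$.
Since $|\det(v_j,(v_i)_{i\in S})|=\|v_j\|\cdot|\det(\pi v_i)_{i\in S}|$, the conditional distribution of $F$ given $j$ is the one associated with the zonotope $\pi Z$.
By the induction hypothesis,
\[\frac1k\cdot\mathbb E\Bigl[\log\frac{\sh_FK}{\sh_FZ}\Bigm|j\Bigr]\ge\frac1{n-1}\cdot\log\frac{|\pi K|}{|\pi Z|}.\]
Take the expectation over $j$ and apply the case $k=n-1$.
\end{proof}

\section{3-dimensional case}\label{sec:3D}

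For a compact set $X\subset\RR^3$ and a vector $\xi$, put
\[\ell_X(\xi)=\mathcal H^1\{\langle x,\xi\rangle:x\in X\}.\]
For a unit vector $\xi$, this is the size of the shadow of $X$ on the line $\RR\cdot\xi$.

Fix unit vectors $u_1,\dots,u_N$ that span $\RR^3$.
Fix also pairwise nonparallel unit vectors $\xi_1,\dots,\xi_M$ such that each nonzero product $u_i\times u_j$ is parallel to one of them.
We need two classical results.

\medskip

\emph{Rearrangement} \cite{rogers,BLL}.
If $f_1,\dots,f_M$ are nonnegative integrable functions on $\RR$, and $f_i^*$ are their symmetric decreasing rearrangements, then
\[\int_{\RR^3}\prod_if_i(\langle x,\xi_i\rangle)\,dx\le\int_{\RR^3}\prod_if_i^*(\langle x,\xi_i\rangle)\,dx.\]
Taking for $f_i$ the indicators of the projections of $X$, we see that the polytope
\begin{equation}\label{eq:Q}
Q_X=\{\,x:|\langle x,\xi_i\rangle|\le\tfrac12\cdot\ell_X(\xi_i)\text{ for all }i\,\}
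\end{equation}
satisfies $|Q_X|\ge|X|$ and $\ell_{Q_X}(\xi_i)\le\ell_X(\xi_i)$ for all $i$.

\medskip

\emph{Minkowski's theorem} \cite[Sections 8.1, 8.2, and 8.5]{schneider}.
Suppose $\sigma_1,\dots,\sigma_M\ge0$, and the vectors $\xi_i$ with $\sigma_i>0$ span $\RR^3$.
Then there is a unique origin-symmetric polytope $L$ whose facets have outer normals $\pm\xi_i$ and areas $\sigma_i$; it depends continuously on $\sigma$.
For any compact convex set $X$ we have $\sum_i\sigma_i\cdot\ell_X(\xi_i)=3\cdot V(X,L,L)$.

\paragraph{The extremal body.}
Choose weights $c_1,\dots,c_N\ge0$ and $d_1,\dots,d_M\ge0$, and assume that either all $c_j$ or all $d_i$ are positive.
Put $v_j=c_j\cdot u_j$ and $Z=\sum_j[0,v_j]$.
Consider the functionals
\[\Phi(X)=\sum_ja_X(v_j),\qquad
\Lambda(X)=\sum_{i<j}\ell_X(v_i\times v_j),\qquad
\Psi(X)=\sum_id_i\cdot\ell_X(\xi_i).\]
Collecting parallel directions, we can write $\Lambda(X)+\Psi(X)=\sum_i\sigma_i\cdot\ell_X(\xi_i)$, where the numbers $\sigma_i$ depend continuously on the weights and not on $X$.
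They meet the conditions of Minkowski's theorem.
Let $L$ be the resulting polytope, and set
\[W=L+Z.\]
This is a centrally symmetric polytope of positive volume that depends continuously on the weights.

For a compact convex set $X$ we have
\begin{equation}\label{eq:mixed}
\begin{gathered}
\Phi(X)=3\cdot V(X,X,Z),\qquad\Lambda(X)=3\cdot V(X,Z,Z),\\
\Lambda(X)+\Psi(X)=3\cdot V(X,L,L).
\end{gathered}
\end{equation}
Put $p=V(L,L,Z)$ and $q=V(L,Z,Z)$.
By multilinearity of mixed volumes,
\begin{align*}
\Phi(W)&=3\cdot(p+2q+|Z|),&\Psi(W)&=3\cdot(|L|+p-q-|Z|),\\
|W|&=|L|+3p+3q+|Z|,&\Psi(Z)&=3\cdot(p-|Z|).
\end{align*}
Therefore
\begin{equation}\label{eq:identities}
\begin{aligned}
\tfrac23\cdot\Phi(W)+\tfrac13\cdot\Psi(W)&=|W|,\\
\tfrac13\cdot\Phi(W)+\tfrac23\cdot\Psi(W)&=2\cdot|L|+2\cdot|Z|+\Psi(Z).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:shift}
Let $K\subset\RR^3$ be compact, let $t>0$, and suppose that $K'=K\ominus tZ$ is nonempty.
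Then
\begin{align*}
|K|&\le|K'|+t\cdot\Phi(K)-t^2\cdot\Lambda(K')-2\cdot t^3\cdot|Z|,\\
\Psi(K)&\ge\Psi(K')+t\cdot\Psi(Z).
\end{align*}
\end{lemma}

\begin{proof}
Put $K_0=K$ and $K_i=K_{i-1}\ominus tv_i$, so $K_N=K'$.
We claim that for all $i$, $j$, and $\xi$,
\begin{align}
|K_{i-1}|-|K_i|&\le t\cdot a_{K_{i-1}}(v_i),\label{eq:vol}\\
a_{K_{i-1}}(v_j)-a_{K_i}(v_j)&\ge t\cdot\ell_{K_i}(v_i\times v_j),\label{eq:area}\\
\ell_{K_{i-1}}(\xi)-\ell_{K_i}(\xi)&\ge t\cdot|\langle v_i,\xi\rangle|.\label{eq:length}
\end{align}
The first inequality is the upper bound in \ref{lem:erosion}(i).
Further, \ref{lem:erosion}(ii) and the lower bound in \ref{lem:erosion}(i) imply that
\[|\pi K_{i-1}|-|\pi K_i|\ge t\cdot a_{\pi K_i}(\pi v_i)\]
for any linear map $\pi$ onto a Euclidean plane or line.
Taking for $\pi$ the projection onto $v_j^\perp$ and multiplying by $\|v_j\|$, we get \eqref{eq:area}, because $\|v_j\|\cdot\|\pi v_i\|=\|v_i\times v_j\|$.
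Taking $\pi=\langle\,\cdot\,,\xi\rangle$, we get \eqref{eq:length}, because $K_i\ne\varnothing$.
(If $v_j=0$ or $\xi=0$, there is nothing to prove.)

Summing these inequalities, we obtain
\begin{align*}
|K|-|K'|&\le t\cdot\sum_ja_{K_{j-1}}(v_j),\\
a_{K_{j-1}}(v_j)&\le a_K(v_j)-t\cdot\sum_{i<j}\ell_{K_i}(v_i\times v_j),\\
\ell_{K_i}(v_i\times v_j)&\ge\ell_{K'}(v_i\times v_j)+t\cdot\sum_{l>i}|\det(v_i,v_j,v_l)|.
\end{align*}
In the sum over $i<j$ and $l>i$, each triple of distinct indices appears twice.
By \eqref{eq:zonotope}, the determinants add up to $2\cdot|Z|$, and the first statement follows.
The second follows from \eqref{eq:length}, since $\ell_Z(\xi)=\sum_i|\langle v_i,\xi\rangle|$.
\end{proof}

\begin{lemma}\label{lem:extremal}
Let $K\subset\RR^3$ be a compact set of positive volume and let $\lambda>0$.
Then
\[\Phi(K)\le\lambda^2\cdot\Phi(W)\quad\text{and}\quad\Psi(K)\le\lambda\cdot\Psi(W)
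\quad\Rightarrow\quad|K|\le\lambda^3\cdot|W|.\]
\end{lemma}

\begin{proof}
By \ref{cor:erosion}(iii), there is $t>0$ such that $K'=K\ominus tZ$ has volume
\[|K'|=t^3\cdot|L|.\]
In particular, $K'\neq\varnothing$.
Consider the polytope $Q=Q_{K'}$ defined in \eqref{eq:Q}.
By \eqref{eq:mixed} and Minkowski's inequality,
\[\Lambda(K')+\Psi(K')\ge3\cdot V(Q,L,L)\ge3\cdot|Q|^{1/3}\cdot|L|^{2/3}\ge3\cdot t\cdot|L|.\]
Combining this with both inequalities in Lemma~\ref{lem:shift}, we get
\begin{align*}
|K|&\le t\cdot\Phi(K)+t^2\cdot\Psi(K)+|K'|-t^2\cdot\bigl(\Lambda(K')+\Psi(K')\bigr)-t^3\cdot\bigl(2\cdot|Z|+\Psi(Z)\bigr)\\
&\le t\cdot\Phi(K)+t^2\cdot\Psi(K)-t^3\cdot\bigl(2\cdot|L|+2\cdot|Z|+\Psi(Z)\bigr).
\end{align*}
The assumptions and the second identity in \eqref{eq:identities} now give
\[|K|\le(t\cdot\lambda^2-\tfrac13\cdot t^3)\cdot\Phi(W)+(t^2\cdot\lambda-\tfrac23\cdot t^3)\cdot\Psi(W).\]
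Both coefficients are maximal at $t=\lambda$, where they equal $\frac23\cdot\lambda^3$ and $\frac13\cdot\lambda^3$.
It remains to apply the first identity in \eqref{eq:identities}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}(b)]
Enlarging $\mathcal F$, we can assume that it consists of the planes $u_j^\perp$ and the lines $\RR\cdot\xi_i$, with $u_j$ and $\xi_i$ as above.
All numbers $a_K(u_j)$ and $\ell_K(\xi_i)$ are positive.
Choose $\kappa$ such that
\[\sum_ja_K(u_j)\le\kappa\cdot\min_ja_K(u_j)
\quad\text{and}\quad
\sum_i\ell_K(\xi_i)\le\kappa\cdot\min_i\ell_K(\xi_i).\]

Fix $\eps>0$.
Let $\Delta$ be the simplex of points $z=(x_1,\dots,x_N,y_1,\dots,y_M)$ with nonnegative coordinates that add up to $1$.
To each $z\in\Delta$ assign the weights
\[c_j=x_j+\eps\cdot(x_1+\dots+x_N),\qquad d_i=y_i+\eps\cdot(y_1+\dots+y_M).\]
Either all $c_j$ or all $d_i$ are positive, so the body $W=W(z)$ is defined.
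Let $r(z)\in\RR^{N+M}$ be the vector with coordinates
\[\sqrt{\frac{a_W(u_j)}{a_K(u_j)}}\quad(1\le j\le N)
\qquad\text{and}\qquad
\frac{\ell_W(\xi_i)}{\ell_K(\xi_i)}\quad(1\le i\le M).\]
It depends continuously on $z$.

We use the standard fixed-point argument for variational inequalities.
By Brouwer's theorem, there is $z\in\Delta$ that is the nearest point of $\Delta$ to $z+r(z)$.
For this point, $\langle r(z),z'-z\rangle\le0$ for all $z'\in\Delta$.
Hence, if $R$ denotes the largest coordinate of $r(z)$, then each positive coordinate of $z$ corresponds to a coordinate of $r(z)$ that equals $R$.

Put $C=\frac1R\cdot W$.
By the choice of $R$, we have $\sh_FC\le\sh_FK$ for all $F\in\mathcal F$.
Further,
\[\Phi(K)\le(1+\eps\cdot\kappa)\cdot\sum_jx_j\cdot a_K(u_j)
=\frac{1+\eps\cdot\kappa}{R^2}\cdot\sum_jx_j\cdot a_W(u_j)
\le\frac{1+\eps\cdot\kappa}{R^2}\cdot\Phi(W).\]
In the same way, $\Psi(K)\le\frac{1+\eps\cdot\kappa}R\cdot\Psi(W)$.
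Lemma~\ref{lem:extremal} with $\lambda=\frac{1+\eps\cdot\kappa}R$ gives
\[|K|\le(1+\eps\cdot\kappa)^3\cdot|C|.\]
Since $\kappa$ does not depend on $\eps$, the statement follows.
\end{proof}

\section{Sets in a container}\label{sec:container}

\begin{proof}[Proof of Corollary~\ref{cor:container}]
Assume that $P$ is centered at the origin, and let $E\subset P$ be a Borel minimizer.
Let $C$ be the origin-symmetric body given by Theorem~\ref{thm:3D}, in the stronger form proved in Section~\ref{sec:borel}; so $|C|=V$ and $\sh_FC\le\sh^\circ_FE$ for all planes and lines $F$.
In each direction, the width of $C$ is at most the width of $P$.
Both bodies are origin-symmetric, so $C\subset P$.

For a unit vector $u$ and $y\in u^\perp$, let $E_{y,u}=\{s\in\RR:y+s\cdot u\in E\}$.
By the slicing formula for sets of finite perimeter \cite[Theorem 3.103]{AFP},
\[\int_{u^\perp}\per E_{y,u}\;dy=\int_{\partial^*E}|\langle\nu,u\rangle|\,d\mathcal H^2,\]
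where $\nu$ is the unit normal to the reduced boundary $\partial^*E$.
A bounded subset of $\RR$ of positive measure has perimeter at least $2$, with equality only if it is an interval up to a null set.
Let $du$ be the uniform probability measure on $\mathbb S^2$.
The average of $|\langle\nu,u\rangle|$ is $\frac12$, so
\[\per E=2\cdot\iint\per E_{y,u}\;dy\,du
\ge4\cdot\int\sh^\circ_{u^\perp}E\;du
\ge4\cdot\int\sh_{u^\perp}C\;du=\per C.\]
Since $E$ is a minimizer, equality holds throughout.
Thus almost every line meets $E$ in an interval, possibly empty, up to a null set.

It remains to check that such a set is convex.
The measure on pairs of points in $\RR^3$ disintegrates over lines into measures that are absolutely continuous on the square of each line.
Hence for almost every pair of points in $E$, the midpoint is in $E$.
It follows that the continuous function
\[g(z)=|E\cap(2\cdot z-E)|\]
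vanishes almost everywhere outside $E$.
So the open set $U=\{g>0\}$ lies in $E$ up to a null set, and each of its points is a density point of $E$.

On the other hand, $g$ is positive at the midpoint of any two density points of $E$, distinct or not.
Therefore $U$ is exactly the set of density points of $E$, and it is closed under taking midpoints.
An open set with this property is convex, and $E$ coincides with $U$ up to a null set.
\end{proof}

\end{document}
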